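# Classification of the bifurcation diagrams of two vortices of opposite signs in an ideal fluid and in a Bose–Einstein condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the integrable Hamiltonian family that contains both the problem of two point vortices in a circular cylinder and that of two vortices in a trapped Bose–Einstein condensate. For intensities of opposite signs, its bifurcation diagram was known implicitly and had been plotted for particular parameters. We determine the diagram for every ratio of the intensities and all nonnegative values of the interaction and deformation parameters. There are exactly four types, and the surface on which a second cusped loop appears is given explicitly. Each level of angular momentum carries at most three relative equilibria, and each regular fibre consists of at most two Liouville tori. Both bounds are sharp. We also find all singular fibres, the stability of every relative equilibrium, and the topology of the isoenergy surfaces.

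*Keywords:* vortex dynamics, Bose–Einstein condensate, integrable Hamiltonian systems, bifurcation diagram, Liouville tori, parabolic orbits

*MSC2010 numbers:* 76M23, 37J35, 37J20

## 1. Introduction

The motion of two point vortices bounded by a circular wall is one of the oldest integrable problems of vortex dynamics. It goes back to Greenhill [1], and its bifurcation analysis is due to Kilin, Borisov and Mamaev [2]. A related integrable system describes two vortices in a harmonically trapped Bose–Einstein condensate [3]. For the condensate, with intensities of opposite signs and unit interaction parameter, Sokolov and Ryabov [4] constructed the bifurcation diagram and identified the types of critical motions. Such diagrams govern both the rearrangements of Liouville tori and the stability of periodic motions [5].

Ryabov and Shadrin [6] studied a family that contains both systems. For positive intensities they observed bifurcations of three and of four tori into one. They also proposed, as a topic for further research, the classification of the diagrams according to the three parameters of the family.

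Ryabov, Sokolov and Palshin [7] allowed intensities of arbitrary signs; see also [8]. They described the critical set, obtained implicit equations for the diagram, and reduced the system to one degree of freedom. For opposite signs they plotted two examples: one with a single cusped loop, and a new one with two loops. These works do not determine where each picture occurs, or whether other pictures exist. More recently, Fejoz and Wang [9] studied two vortices of an ideal fluid in a general bounded domain and proved, among other results, that the energy levels are compact for opposite signs.

In this paper we solve the classification problem of [6] for intensities of opposite signs. When the absolute values of the intensities differ, the two pictures of [7] are the only possible ones, and an explicit inequality decides between them. The proof has two ingredients. The first is a change of variables that turns the difficult part of the critical set into a graph. The second is an inequality showing that the angular momentum has exactly one turning point along this graph. No numerical computation is used.

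## 2. Model and Definitions

Let $z_1,z_2$ be the complex positions of the vortices and $\Gamma_1,\Gamma_2$ their intensities. The phase space and the equations of motion are
$$
\mathcal P=\{|z_1|<1,\ |z_2|<1,\ z_1\ne z_2\},\qquad \Gamma_k\dot z_k=-2\mathrm i\,\partial H/\partial\bar z_k .
$$
Multiplying both intensities by a nonzero constant only rescales the integrals and time. We therefore put $\Gamma_1=1$ and $\Gamma_2=-a$, with $a>0$. In view of the identity
$$
|1-z_1\bar z_2|^2=|z_1-z_2|^2+(1-|z_1|^2)(1-|z_2|^2),
$$
the Hamiltonian of [6, 7] and the angular momentum are
$$
H=\tfrac12\ln(1-|z_1|^2)+\tfrac{a^2}{2}\ln(1-|z_2|^2)+ac\ln|z_1-z_2|+a\varepsilon\ln\rho,\qquad F=|z_1|^2-a|z_2|^2, \tag{1}
$$
where $\rho=|z_1-z_2|/|1-z_1\bar z_2|<1$. Throughout,
$$
c\ge0,\qquad \varepsilon\ge0,\qquad b:=c+\varepsilon>0 .
$$
The condensate corresponds to $\varepsilon=0$, and the ideal fluid to $c=0$, $\varepsilon=1$. Showing the dependence on $a$ by a subscript, we have
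$$
H_a(z_1,z_2)=a^2H_{1/a}(z_2,z_1),\qquad F_a(z_1,z_2)=-aF_{1/a}(z_2,z_1). \tag{2}
$$
Thus it suffices to state the theorems for $a\ge1$. The lemmas are proved for all $a>0$.

The *bifurcation diagram* $\Sigma\subset\mathbb R^2(f,h)$ is the set of critical values of the momentum map $\mathcal F=(F,H)$. Rotations act freely on $\mathcal P$, and each orbit contains exactly one point with $z_1-z_2>0$. Hence $\mathcal P\cong S^1\times\mathcal P_0$, where $\mathcal P_0=\mathcal P\cap\{z_1-z_2>0\}$.

Since $dF\neq0$ on $\mathcal P$, the reduced space $M_f=\mathcal P_0\cap\{F=f\}$ is a smooth orientable surface for $-a<f<1$. The critical points of $\mathcal F$ are the points where $dH=\lambda\,dF$ for some $\lambda$. They form circles, the *relative equilibria*, which correspond to the critical points of $H|_{M_f}$. Such a circle is *elliptic* if the corresponding point is a nondegenerate extremum, and *hyperbolic* if it is a nondegenerate saddle.

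Write $r_k=|z_k|$ and $\theta=\arg z_1-\arg z_2$. The collinearity assertion in the next lemma is from [6, 7]. For the ideal fluid, the compactness assertion is contained in [9].

**Lemma 1.** *The sets $\{H\ge h\}$ are compact. At a critical point of $\mathcal F$ one has $r_1r_2\ne0$ and $\theta\in\{0,\pi\}$. The derivatives $H_{\theta r_k}$ vanish there, and $H_{\theta\theta}$ is positive for $\theta=0$ and negative for $\theta=\pi$.*

*Proof.* The four terms of $H$ in (1) are bounded above, so each is bounded below on $\{H\ge h\}$. This keeps the vortices away from the boundary and, as $b>0$, from each other.

If $z_2=0$ and $z_1=r_1$, then $\partial H/\partial\operatorname{Re}z_2=-a(b-\varepsilon r_1^2)/r_1\neq0$, while $\partial F/\partial\operatorname{Re}z_2=0$. Such a point is regular. The case $z_1=0$ follows from (2). For $r_1r_2\neq0$, the function $F$ does not depend on $\theta$, and
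$$
\frac{\partial H}{\partial\cos\theta}=-ar_1r_2\left(\frac b{|z_1-z_2|^2}-\frac{\varepsilon}{|1-z_1\bar z_2|^2}\right)<0 .
$$
The remaining assertions follow. ∎

## 3. Bifurcation diagram

By a *loop* we mean a curve formed by two analytic graphs, $h=h_s(f)$ and $h=h_e(f)$, which meet at an ordinary cusp and satisfy $h_e<h_s$ wherever both are defined. For $a\ge1$ put
$$
\delta=\frac{a-1}{a+1},\qquad
\varepsilon_*=\inf_{\delta<u<1}\ \frac1{u-\delta}\left(c\delta+\frac{u(1+\delta u)}{1-u^2}\right). \tag{3}
$$
Then $\varepsilon_*=1$ for $a=1$, and $\varepsilon_*>1$ for $a>1$.

**Theorem 1.** *Let $a\ge1$. The diagram $\Sigma$ is the disjoint union of a curve $\gamma_1$ and at most two loops $\gamma_2^\pm$, which lie below $\gamma_1$. Each point of $\Sigma$ is the image of exactly one critical circle.*

1. *The curve $\gamma_1$ corresponds to $\theta=\pi$. It is an analytic graph $h=h_1(f)$ over $(-a,1)$. The function $h_1$ tends to $-\infty$ at both ends and has exactly one critical point. The circles over $\gamma_1$ are elliptic.*
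2. *The loop $\gamma_2^+$ corresponds to $\theta=0$, $r_1>r_2$. It is present if and only if $a>1$ or $\varepsilon>1$. Its cusp $(f_+,h_+)$ satisfies $0<f_+<1$. The function $h_s$ is defined on $(1-a,f_+)$, and $h_e$ on $(0,f_+)$. Both increase strictly from $-\infty$ to $h_+$.*
3. *The loop $\gamma_2^-$ corresponds to $\theta=0$, $r_1<r_2$. It is present if and only if $\varepsilon>\varepsilon_*$. Its cusp $(f_-,h_-)$ satisfies $-a<f_-<1-a$. Both $h_s$ and $h_e$ are defined on $(f_-,1-a)$ and decrease strictly from $h_-$ to $-\infty$.*
4. *On each loop, the circles over the graph of $h_s$ are hyperbolic and those over the graph of $h_e$ are elliptic. If both loops are present, then $h_+>h_-$ for $a>1$, and $(f_-,h_-)=(-f_+,h_+)$ for $a=1$.*

The diagrams therefore fall into four types.

| Type | Parameters | Loops | Asymptotes of the loops |
|---|---|---|---|
| I | $a=1,\ \varepsilon\le1$ | none | none |
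| II | $a>1,\ \varepsilon\le\varepsilon_*$ | $\gamma_2^+$ | $f=0$ and $f=1-a$ |
| III | $a>1,\ \varepsilon>\varepsilon_*$ | $\gamma_2^+,\ \gamma_2^-$ | $f=0$ and $f=1-a$ |
| IV | $a=1,\ \varepsilon>1$ | $\gamma_2^+,\ \gamma_2^-$, symmetric | $f=0$ |

The proof rests on three further lemmas.

### 3.1. The case $\theta=\pi$

**Lemma 2.** *For each $f\in(-a,1)$, the function $H|_{M_f}$ has exactly one critical point with $\theta=\pi$. It is nondegenerate, depends analytically on $f$, and is the global maximum. Moreover, $H$ itself has exactly one critical circle with $\theta=\pi$, and this is a nondegenerate maximum on $\mathcal P_0$.*

*Proof.* The field $V=(a/r_1)\partial_{r_1}+(1/r_2)\partial_{r_2}$ is tangent to the arc $\{F=f,\ 0<r_1,r_2<1\}$, and both radii increase along it. For $\theta=\pi$,
$$
\frac{VH}{a}=-\frac1{1-r_1^2}-\frac a{1-r_2^2}+c\,\frac{a/r_1+1/r_2}{r_1+r_2}+\varepsilon\,\frac{a(1-r_2^2)/r_1+(1-r_1^2)/r_2}{(r_1+r_2)(1+r_1r_2)} .
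$$
Every nonzero term has negative derivative along $V$. The sum tends to $+\infty$ at the start of the arc, where $r_1r_2\to0$, and to $-\infty$ at its end, where one radius tends to $1$. Hence it has one zero, which is simple and so depends analytically on $f$. By Lemma 1 this point is a nondegenerate maximum. The global maximum on $M_f$ exists and cannot have $\theta=0$, so it is this point.

For the last assertion put $r_k=\tanh\alpha_k$. At $\theta=\pi$,
$$
H=-\ln\cosh\alpha_1-a^2\ln\cosh\alpha_2+ac\ln(\tanh\alpha_1+\tanh\alpha_2)+a\varepsilon\ln\tanh(\alpha_1+\alpha_2).
$$
This function has negative definite Hessian for $\alpha_1,\alpha_2>0$, so it has at most one critical point. The global maximum of $H$ provides one. ∎

### 3.2. The critical curve for $\theta=0$

By (2), it is enough to treat $r_1>r_2$ for all $a>0$. Write $x=r_1$, $y=r_2$ and $D=\{0<y<x<1\}$. The field
$$
L=ay\,\partial_x+x\,\partial_y
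$$
annihilates $F=x^2-ay^2$. Put
$$
p=xy,\qquad w=x^2+ay^2,\qquad X=\frac1{1-x^2},\qquad Y=\frac1{1-y^2},\qquad Z=\frac1{1-p}.
$$
At $\theta=0$ we have
$$
S:=\frac{LH}{a}=bB+\varepsilon K-A,\qquad B=\frac{ay-x}{x-y},\qquad K=wZ,\qquad A=p(X+aY).
$$
The critical set in $D$ is $\Lambda=\{S=0\}$. Introduce the coordinates
$$
t=\frac yx,\qquad u=\frac{x(x-y)}{1-xy}.
$$
They map $D$ diffeomorphically onto $(0,1)^2$, the inverse being given by $x^2=u/(1-t+tu)$, $y=tx$. With the abbreviations $n=at$ and $m=at^2$,
$$
B=\frac{n-1}{1-t},\quad K=\frac{(1+m)u}{1-t},\quad pZ=\frac{tu}{1-t},\quad X=\frac Z{1-u},\quad Y=\frac Z{1+tu}. \tag{4}
$$
The quantity $C=B+K$ satisfies
$$
(1-t)C=at(1+tu)-(1-u)=n(1+t)-(1+m)(1-u). \tag{5}
$$
Since $\varepsilon\le b$ and $K>0$,
$$
0<A\le bC\qquad\text{on }\Lambda. \tag{6}
$$

**Lemma 3.** *The set $\Lambda$ is an analytic graph $t=t(u)$ over an open interval $J\subset(0,1)$, possibly empty. This interval is nonempty in exactly the following cases:*

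- *$a>1$;*
- *$a=1$ and $\varepsilon>1$;*
- *$a<1$ and $\varepsilon>\varepsilon_*$, where $\varepsilon_*$ is given by (3) with $\delta=(1-a)/(1+a)$.*

*On $\Lambda$ one has $F>1-a$, and $H\to-\infty$ at both ends of $J$. Also $F\to1-a$ at both ends, with one exception: for $a>1$, $F$ tends to $0$ through positive values at the left end.*

*Proof.* By (4),
$$
\Psi(t,u):=\frac{(1-t)S}{t}=-\frac{b-\varepsilon u}{t}-\frac u{1-u}+a\left(b+\varepsilon tu-\frac u{1+tu}\right). \tag{7}
$$
This function tends to $-\infty$ as $t\to0$, and
$$
\Psi_t=\frac{b-\varepsilon u}{t^2}+a\varepsilon u+\frac{au^2}{(1+tu)^2}>0 .
$$
Therefore $\Lambda$ is an analytic graph over $J=\{u\in(0,1):\Psi(1,u)>0\}$. Setting $d=(1-a)/(1+a)$, we find
$$
\frac{\Psi(1,u)}{1+a}=\varepsilon u-db-\varphi(u),\qquad \varphi(u)=\frac{u(1+du)}{1-u^2},\qquad \varphi'(u)=\frac{1+2du+u^2}{(1-u^2)^2}>0. \tag{8}
$$

Suppose $a<1$. Then $d>0$, and $\varphi$ is strictly convex because its Taylor coefficients at $0$ are positive from order one onward. Thus $\Psi(1,u)$ is strictly concave and is negative near $u=0$ and $u=1$. Hence $J$ is empty or is an interval with endpoints in $(0,1)$. It is nonempty exactly when $\varepsilon(u-d)>cd+\varphi(u)$ for some $u$, that is, when $\varepsilon>\varepsilon_*$.

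If $a=1$, then $J$ is defined by $\varepsilon>1/(1-u^2)$.

Suppose $a>1$, and put $k=-d\in(0,1)$. Then
$$
(1-u^2)^2\big[(u+k)\varphi'-\varphi\big]=k-2k^2u+2u^3-ku^4 .
$$
The right side is concave in $k$. It equals $2u^3$ at $k=0$ and $(1-u)^3(1+u)$ at $k=1$, so it is positive. Consequently $[\varepsilon(u+k)+ck]/\varphi(u)$ decreases strictly from $+\infty$ to $0$. Hence $J=(0,u_2)$ for some $u_2<1$.

At a nonzero endpoint of $J$ we have $\Psi(1,u)=0$, so $t(u)\to1$ by the monotonicity of $\Psi$. Then $x,y\to1$ and $F\to1-a$. The endpoint $u=0$ occurs only for $a\ge1$. Since $\Psi(t,0)=b(a-1/t)$, there $t(u)\to1/a$. The formula $F=(1-at^2)x^2$ then gives the stated limit; for $a>1$ note that $x\to0$. At every end $x-y\to0$, so $H\to-\infty$ by Lemma 1.

Finally, (5) and (6) give $a(1+tu)>1-u$ on $\Lambda$. By (4) this means $a(1-y^2)>1-x^2$, that is, $F>1-a$. ∎

### 3.3. Degenerate critical points

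The following inequality excludes swallowtails and additional cusps for all parameter values.

**Lemma 4.** *If $S=LS=0$ at a point of $D$, then $L^2S<0$ at that point.*

*Proof.* Put
$$
W=\frac wp=\frac{1+m}t,\qquad N=\frac{4a}W,\qquad \Delta=W-N=\frac{(1-m)^2}{t(1+m)},
$$
so that $0\le\Delta<W$. Put also $\xi_1=2apX$ and $\xi_2=2pY$, so that $A=\xi_1/(2a)+a\xi_2/2$. From $Lp=w$ and $Lw=4ap$ we obtain
$$
LW=4a-W^2,\quad LN=4a-N^2,\quad LB=a-B^2,\quad LK=K(K+N),\quad L\xi_i=\xi_i(W+\xi_i).
$$
Define the weighted means
$$
E_j=\frac{X\xi_1^j+aY\xi_2^j}{X+aY},\qquad j=1,2 .
$$
Then $LA=(W+E_1)A$, and
$$
L^2B=-2B(a-B^2),\qquad L^2K=K(2K^2+3KN+4a),\qquad L^2A=(4a+3WE_1+2E_2)A .
$$

Now work at the given point. Set $\beta=b/A$ and $e=E_1-K$. The equation $S=0$ gives $\varepsilon K/A=1-\beta B$, and (6) gives
$$
C>0,\qquad \beta C\ge1. \tag{9}
$$
The equation $LS=0$ becomes
$$
e+\Delta=\beta Q,\qquad Q:=a-B^2-B(K+N). \tag{10}
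$$
Since $E_2\ge E_1^2\ge K^2+2Ke$, we have
$$
-\frac{L^2S}{A}\ \ge\ \Theta:=\beta B(6a-2B^2+2K^2+3KN)+3K\Delta+(4K+3W)e .
$$
Subtract the vanishing quantity $K(e+\Delta-\beta Q)$ from $\Theta$, three times and twice respectively. With $\sigma=K/W=pZ$, this gives two expressions:
$$
\Theta=(K+3W)e+\beta(C+B)(3a-BC), \tag{11}
$$
$$
\Theta=(2K+3W)e+K\Delta+\beta\big[2(a-B^2)C+4aB(1+\sigma)\big]. \tag{12}
$$
It remains to prove $\Theta>0$.

*Case 1: $B\le0$.* Here $n\le1$ and $m\le t$. Put
$$
g=-B,\qquad \kappa=\frac{a+gN}{C}=\frac aC\left(1+\frac{4g}W\right).
$$
By (5), $a/C>(1-t)/(t(1+t))$. Therefore
$$
\begin{aligned}
t(1+t)(1+m)(\kappa-\Delta)&>(1-t)(1+m)+4(t-m)-(1+t)(1-m)^2\\
&=2t-m(1-t)-m^2(1+t)\ \ge\ t-t^3>0 .
\end{aligned}
$$
Thus $\kappa>\Delta$. Since $Q=C(g+\kappa)$, relations (9) and (10) yield
$$
e\ge\beta C\,q,\qquad q:=g+\kappa-\Delta>g .
$$
The last term of (11) equals $\beta C(C-g)(3a/C+g)$, which exceeds $-\beta Cg(3a/C+g)$. Hence
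$$
\frac{\Theta}{\beta C}>(Kq-g^2)+3\Big(Wq-\frac{ag}C\Big).
$$
The first bracket is positive because $K=C+g>g$. The second is nonnegative because
$$
\frac{ag}{C}=W\,\frac{g\Delta+g(\kappa-\Delta)}{W+4g}\le W\big(g+(\kappa-\Delta)\big)=Wq .
$$
So $\Theta>0$.

*An estimate for $B>0$.* Now $n>1$, and hence $a>1$. We have
$$
(1+a)(X^2+Y^2)-(X+Y)(X+aY)=(X-Y)(aX-Y)>0 .
$$
Also, with $\rho=(x-y)Z$, so that $\rho^2\ge(x-y)^2Z=u(1-t)$,
$$
X+Y\ge2\sqrt{XY}=\frac{2Z}{\sqrt{1-\rho^2}}\ge Z\big(2+u(1-t)\big).
$$
Together these inequalities give
$$
E_1=\frac{2ap(X^2+Y^2)}{X+aY}\ge\frac{2a\sigma}{1+a}\big(2+u(1-t)\big).
$$
On the other hand, the identity $(1+a)w-4ap=(x-y)^2(a+B^2)$ gives
$$
K=\frac{4a\sigma}{1+a}+e_0,\qquad e_0:=\frac{u(1-t)(a+B^2)}{1+a}.
$$
Consequently
$$
-e\le e_0\left(1-\frac{2a\sigma}{a+B^2}\right). \tag{13}
$$
We shall also use the identity
$$
(1-t)^2(a-B^2)=(a-1)(1-m). \tag{14}
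$$

*Case 2: $B\ge\sqrt a$.* We show that this case cannot occur. By (14), $m\ge1$. Hence $B-n=(m-1)/(1-t)\ge0$ and $W=n+n/m\le2B$. It follows that $Q+BC=a-BN<0$. By (9), $\beta Q<-B$.

Since $B>1$, we also have
$$
(1-t)(a+B^2)=(a-n)+(n-1)B\le(a-1)B,
$$
so $e_0<B$. Then (13) gives $e+\Delta>-B$, which contradicts (10).

*Case 3: $0<B<\sqrt a$.* By (14), $m<1<n$. By (13), $-e\le e_0(1-\sigma)$. Therefore
$$
(2K+3W)e\ge-We_0(3+2\sigma)(1-\sigma)\ge-3We_0 .
$$
Next, (4) gives
$$
n(1+t)(1+\sigma)-C=\frac{(1-u)(1-tm)}{1-t}>0 .
$$
The square bracket in (12) is positive, so (9) implies
$$
\Theta>-3We_0+K\Delta+2(a-B^2)+\frac{4aB}{n(1+t)} .
$$
After multiplication by $t(1-t)$, the four terms on the right become, in order,
$$
-3u\left[(1-m)^2+\frac{4m(n-1)(1-t)}{n+t}\right],\qquad u(1-m)^2,\qquad \frac{2(1-m)(n-t)}{1-t},\qquad \frac{4(n-1)}{1+t}.
$$
The third of these is at least $2u(1-m)^2$. As $u<1$, we conclude that
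$$
t(1-t)\Theta>4(n-1)\left[\frac1{1+t}-\frac{3m(1-t)}{n+t}\right].
$$
The right side is positive, because
$$
\frac{n+t}{m}=\frac1t+\frac tm>\frac{1+t^2}{t}>3(1-t^2).
$$
The last inequality follows from $1+t^2-3t(1-t^2)=(1-2t)^2+t(1-3t+3t^2)>0$. ∎

### 3.4. Proof of Theorem 1

Lemma 2 gives the curve $\gamma_1$ and shows that all other critical values lie below it. As $f\to1$ or $f\to-a$, one vortex approaches the boundary, so $h_1\to-\infty$. Since $h_1'=\lambda$, the critical points of $h_1$ correspond to the critical circles of $H$ with $\theta=\pi$, and there is exactly one. This proves statement 1.

Now let $a>0$ be arbitrary and suppose $\Lambda\neq\varnothing$. In the coordinates $(t,u)$ we have $F=(1-at^2)u/(1-t+tu)$, and
$$
Lu=u(n+C),\qquad \frac{\partial F}{\partial t}=-\frac{u(1-t)(n+C)}{(1-t+tu)^2}.
$$
By (6), $Lu>0$ and $\partial F/\partial t<0$ on $\Lambda$. Thus $(u,f)$ are local coordinates near each point of $\Lambda$. In these coordinates $L=\ell\,\partial_u$ with $\ell>0$. Moreover $S_f<0$ on $\Lambda$, because $\Psi_t>0$.

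Let $f(u)$ and $h(u)$ be the values of $F$ and $H$ along $\Lambda$. Then $f'=-S_u/S_f$ has the sign of $LS$. At a zero of $f'$, Lemma 4 gives
$$
f''=-\frac{L^2S}{\ell^2S_f}<0 .
$$
So every critical point of $f$ on the interval $J$ is a nondegenerate maximum, and there is at most one. By Lemma 3, $f$ takes values larger than both of its end limits. Hence there is exactly one critical point $u_*$.

For $u<u_*$ we have $LS>0$, and by Lemma 1 the point is a nondegenerate minimum of $H|_{M_f}$. For $u>u_*$ it is a nondegenerate saddle. These two parts of $\Lambda$ give the graphs of $h_e$ and $h_s$. Their domains and their limits at the far ends follow from Lemma 3.

Along $\Lambda$ we have $h'=\lambda f'$. Here $\lambda>0$, since $F_y<0$ and
$$
\frac{H_y}{a}=-ayY-\frac{b-\varepsilon u}{x-y}<0 .
$$
Thus both graphs are strictly increasing, and $h$ is largest at $u_*$. In the coordinates $(u,f)$ we have $\lambda=H_f$ on $\Lambda$, so $\lambda'(u_*)=aS_f/\ell\ne0$. Consequently
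$$
f''h'''-f'''h''=2\lambda'(f'')^2\ne0\qquad\text{at }u_*,
$$
which is the condition for an ordinary cusp.

The set $D\cap\{F=f\}$ is connected, because $x^2-y^2=f+(a-1)y^2$ is monotone along the arc $\{F=f\}$. When both $h_e(f)$ and $h_s(f)$ are defined, the restriction of $H$ to this set has just two critical points, a local minimum and a local maximum. Hence $h_e(f)<h_s(f)$.

For $a\ge1$ this proves statement 2. Applying the same conclusions with $1/a$ in place of $a$, and using (2), proves statement 3. The two loops lie on opposite sides of the line $f=1-a$, so they are disjoint.

It remains to compare the cusps. For $a=1$, use the symmetry (2). For $a>1$, let $(x,y)\in D$ be the degenerate point for the parameter $1/a$, so that $h_-=a^2H_{1/a}(x,y)$. Then
$$
H_a(x,y)-h_-=\frac{a^2-1}2\ln\frac{1-y^2}{1-x^2}>0 .
$$
The function (7) is affine in $a$, and its term independent of $a$ is negative. It vanishes at $(x,y)$ for the parameter $1/a$, so it is positive there for the parameter $a$. Thus $H_a$ initially increases along the trajectory of $L$ from $(x,y)$. It tends to $-\infty$ at the forward end of this trajectory in $D$. The trajectory therefore meets $\Lambda$ at a larger value of $H_a$, and $h_+>H_a(x,y)>h_-$. ∎

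**The separating surface.** For $\delta>0$, the equality $\varepsilon=\varepsilon_*$ means that the line $\varepsilon u-\delta b$ is tangent to the graph of $\varphi$ in (8), with $d=\delta$. The boundary between types II and III is therefore the part with $c\ge0$ of the surface
$$
\varepsilon=\frac{1+2\delta u+u^2}{(1-u^2)^2},\qquad c=\frac{u^4+2u^3/\delta-2\delta u-1}{(1-u^2)^2},\qquad 0<\delta<u<1. \tag{15}
$$
The equation $\Psi=0$ reduces to one of degree at most three in $t$, so both loops can be parametrized by radicals and logarithms.

The criterion agrees with the two examples of [7].

- In Fig. 1 there, $\delta=11/29$, $c=1.5$ and $\varepsilon=3$. Then $\varepsilon u-\varphi(u)\le2u-u^3<1.1<\delta b$ for all $u$, so the type is II.
- In Fig. 2 there, $\delta=1/11$, $c=0.09$ and $\varepsilon=7$. Then $\varepsilon u-\delta b>\varphi(u)$ at $u=1/2$, so the type is III.

## 4. Reduced system and Liouville tori

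We say that $(f,h)$ lies *inside a loop* if, for that loop, $h_s(f)$ is defined, $h<h_s(f)$, and either $h>h_e(f)$ or $h_e(f)$ is undefined. We use the standard names $\mathsf A$ and $\mathsf B$ for the elliptic atom and the figure-eight atom [10]. The relation between stability and the types of the branches is in the spirit of [5].

**Theorem 2.** *Let $a\ge1$.*

1. *The image of $\mathcal F$ is $\{-a<f<1,\ h\le h_1(f)\}$. A nonempty regular fibre consists of two tori if $(f,h)$ lies inside a loop, and of one torus otherwise.*
2. *The fibre over a point of $\gamma_1$ is a circle. Over the graph of $h_e$ it is the disjoint union of a circle and a torus. Over the graph of $h_s$ it is the product of $S^1$ and a figure eight. Over a cusp it is the product of $S^1$ and a closed curve with one cusp.*
3. *Each level of $F$ contains one, two or three relative equilibria. Those over $\gamma_1$ and over the graphs of $h_e$ are orbitally stable. All others, including those over the cusps, are orbitally unstable.*
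4. *For every $h<\max H$, the surface $\{H=h\}$ is diffeomorphic to $S^1\times S^2$. If $h\ne h_\pm$, its Liouville foliation is the product of $S^1$ with the level foliation of a Morse function on $S^2$. Let $j\in\{0,1,2\}$ be the number of cusps with ordinate greater than $h$. The molecule is then the tree with $j$ atoms $\mathsf B$ and $j+2$ atoms $\mathsf A$.*

*Proof.* The fibre $\mathcal F^{-1}(f,h)$ is the product of $S^1$ and a level set of $H|_{M_f}$. The surface $M_f$ is noncompact and the superlevel sets of $H$ are compact, so $H|_{M_f}$ takes all values $h\le h_1(f)$.

Let $f\ne f_\pm$. By Theorem 1, $H|_{M_f}$ is a Morse function with one maximum, at most one saddle, and at most one minimum. A minimum occurs only together with a saddle, and it has the smaller value. As $h$ decreases from $h_1(f)$, the superlevel set is at first a disk. At $h_s(f)$ a band is attached, and orientability makes the result an annulus. At $h_e(f)$, if this value is defined, one boundary circle is capped. This gives statements 1 and 2 for such $f$.

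Let $f=f_\pm$. The only critical point besides the maximum has $H_{\theta\theta}>0$, $LH=L^2H=0$ and $L^3H\neq0$. By the splitting lemma, $H=h_\pm+\eta^2+s^3$ in suitable local coordinates $(s,\eta)$. Patch $\partial_s$ with a gradient field. Away from the maximum, this gives a nonvanishing field along whose trajectories $H$ increases strictly. Hence every level below the maximum is homeomorphic to a circle, and the level $h_\pm$ has one cusp. This completes the proof of statements 1 and 2. Since also $S_f\ne0$, the critical circle is a parabolic orbit in the sense of [11].

The count in statement 3 is part of Theorem 1. Consider an elliptic circle with $F=f_0$, lying over a branch $h=\chi(f)$. The function $|H-\chi(F)|+|F-f_0|$ is a continuous first integral that vanishes near the circle only on the circle itself. This proves orbital stability. At a saddle or a cusp, the critical level of $H|_{M_f}$ contains a nonconstant trajectory that tends to the critical point in backward time. This proves instability.

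The proof of Theorem 1 showed that $\lambda\ne0$ for $\theta=0$. Together with Lemma 2, this shows that $H$ has only one critical point on $\mathcal P_0$, a nondegenerate maximum. All lower levels of $H$ in $\mathcal P_0$ are therefore two-spheres.

At a critical point of $F$ on such a sphere we have $\lambda\neq0$, and the Hessian of $F$ on the sphere equals $-1/\lambda$ times the Hessian of $H|_{M_f}$. So $F$ is a Morse function on the sphere when $h\neq h_\pm$. By Theorem 1, the horizontal line at height $h$ meets $\gamma_1$ twice. It also meets each of the two graphs of a loop once if the cusp lies above it, and misses the loop otherwise. This gives $j+2$ extrema and $j$ saddles. When $j=2$, the saddles lie on opposite sides of $f=1-a$, and hence on different levels of $F$. The Reeb graph of a Morse function on the sphere is a tree, and statement 4 follows. ∎

Both upper bounds are attained in types II, III and IV. Every $f\in(0,f_+)$ carries three relative equilibria, and the fibres with $h_e(f)<h<h_s(f)$ consist of two tori.

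## 5. Conclusion

For intensities of opposite signs and all $c,\varepsilon\ge0$ with $c+\varepsilon>0$, the bifurcation diagram belongs to one of four types. The diagram with two loops found in [7] occurs exactly when the absolute values of the intensities differ and $\varepsilon>\varepsilon_*$, with the boundary given by (15).

Since $\varepsilon_*\ge1$, a second loop never appears for $0\le\varepsilon\le1$. The condensate with any $c>0$, the ideal fluid, and all intermediate models therefore have diagrams of the same type at a given intensity ratio. The bifurcations of three or four tori into one, which occur for positive intensities [6], are impossible for opposite signs. The classification problem for intensities of the same sign is not treated here.

## References

1. A. G. Greenhill, Plane vortex motion, *Quart. J. Pure Appl. Math.* **15** (1877/78), 10–27.
2. A. A. Kilin, A. V. Borisov, I. S. Mamaev, The dynamics of point vortices inside and outside a circular domain, in *Mathematical Methods of Vortex Structure Dynamics*, Institute of Computer Science, Moscow–Izhevsk, 2005, 148–173 (Russian).
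3. P. J. Torres, P. G. Kevrekidis, D. J. Frantzeskakis, R. Carretero-González, P. Schmelcher, D. S. Hall, Dynamics of vortex dipoles in confined Bose–Einstein condensates, *Phys. Lett. A* **375** (2011), 3044–3050.
4. S. V. Sokolov, P. E. Ryabov, Bifurcation analysis of the dynamics of two vortices in a Bose–Einstein condensate. The case of intensities of opposite signs, *Regul. Chaotic Dyn.* **22** (2017), 976–995.
5. A. V. Bolsinov, A. V. Borisov, I. S. Mamaev, Topology and stability of integrable systems, *Russian Math. Surveys* **65** (2010), 259–318.
6. P. E. Ryabov, A. A. Shadrin, Bifurcation diagram of one generalized integrable model of vortex dynamics, *Regul. Chaotic Dyn.* **24** (2019), 418–431.
7. P. E. Ryabov, S. V. Sokolov, G. P. Palshin, Dynamics of a few vortices in an ideal fluid and in a Bose–Einstein condensate, arXiv:2103.11667 (2021).
8. G. P. Palshin, New bifurcation diagram in one model of vortex dynamics, *Itogi Nauki Tekh. Sovrem. Mat. Pril. Temat. Obz.* **209** (2022), 33–41.
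9. J. Fejoz, Q. Wang, On the dynamics of two vortices in a domain, arXiv:2611.37638 (2026).
10. A. V. Bolsinov, A. T. Fomenko, *Integrable Hamiltonian Systems: Geometry, Topology, Classification*, Chapman & Hall/CRC, 2004.
11. A. Bolsinov, L. Guglielmi, E. Kudryavtseva, Symplectic invariants for parabolic orbits and cusp singularities of integrable systems with two degrees of freedom, arXiv:1802.09910 (2018).
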